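# A vanishing theorem and symmetric degeneracy loci in arbitrary corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Chaput's Lefschetz theorem for the structure sheaf of a symmetric degeneracy locus. It rests on one vanishing theorem on a Grassmann bundle, whose bound comes from a dimension count. The proof needs no restriction on the corank and gains one cohomological degree.

*AMS classification:* 14F17, 14M12. *Keywords:* vanishing theorems, degeneracy loci.

## Introduction

Throughout, $X$ is a smooth complex projective variety of pure dimension $n$, not necessarily connected. It carries a vector bundle $E$ of rank $e$, a line bundle $L$ and a quadratic form $s\in H^0(X,S^2E^*\otimes L)$. For $0\le k<e$, the minors of order $k+1$ of $s$ define a subscheme $D_k(E)\subset X$. Its expected dimension is
$$\rho=n-t(e-k),\qquad\text{where } t(x)=\frac{x(x+1)}2 .$$
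Fulton and Lazarsfeld [FL] proposed the following statement.

**Conjecture 1.** *If $X$ is connected, $S^2E^*\otimes L$ is ample and $\rho\ge1$, then $D_k(E)$ is connected.*

The purpose of this article is to prove a cohomological form of it.

**Theorem 2.** *Suppose that $S^2E^*\otimes L$ is ample and that $\dim D_k(E)\le\rho$. Then the restriction $H^q(X,\mathcal O_X)\to H^q(D_k(E),\mathcal O_{D_k(E)})$ is bijective for $q<\rho$ and injective for $q=\rho$.*

The main theorem of Chaput [Cha] is this statement for $e-k\le4$, with $\rho-1$ in place of $\rho$ in the conclusion. Manivel [Man, Theorem F] obtained the range above under stronger positivity assumptions, and asked whether the ampleness of $S^2E^*\otimes L$ is enough. Connectedness was proved by Tu [Tu] for even $k$, by Harris and Tu [HT] for odd $k$ under a stronger bound on $\rho$, and by Laytimi [Lay] for $e-k\le2$. The argument below also gives Conjecture 1, with no hypothesis on $\dim D_k(E)$ (Corollary 1).

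Chaput starts from the minimal resolution of $\mathcal O_{D_k(E)}$ by Schur powers of $E$. He treats the partitions that occur family by family, using a vanishing theorem for products of hooks and comparisons of spectral sequences. I use instead a Koszul complex on a Grassmann bundle, all of whose terms are handled by the same computation. It is never necessary to compute its direct image on $X$, since it suffices to know that $\mathcal O_{D_k(E)}$ is a direct summand. Partitions and the minimal resolution therefore disappear from the proof.

Several of the ideas are borrowed. The description of a locus of even rank by isotropic subspaces is the one used by Tu [Tu]. Adding a line bundle to change a parity occurs in [Cha], where the added bundle is ample. Here it is trivial, and the resulting loss of ampleness is absorbed by Proposition 1. That proposition refines a theorem of Esnault and Viehweg [EV1, Theorem 2.4] and is a special case of a recent theorem of Zhang [Zha, Theorem 0.1]. I prove the case needed directly, by the cyclic covering method of [EV1, EV2].

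I write $\mathbb P(V)$ for the bundle of lines in $V$, and $H^{p,q}(Y,A)$ for $H^q(Y,\Omega^p_Y\otimes A)$. The empty set has dimension $-\infty$.

## 1. Dolbeault cohomology of semi-ample line bundles

I use the two theorems behind the topological proof of Akizuki–Nakano vanishing.

* **Artin vanishing** [Laz, Theorem 3.1.13]. A constructible sheaf on an affine variety has no cohomology in degrees above the dimension of its support.
* **Deligne's degeneration theorem** [Del, 3.2.13]. If $H$ is a smooth divisor in a smooth projective variety $Y$, then $H^q(Y,\Omega^p_Y(\log H))$ is the $p$-th graded piece of the Hodge filtration of $H^{p+q}(Y\setminus H,\mathbb C)$. This filtration is functorial for morphisms of smooth varieties.

**Proposition 1.** *Let $A$ be a line bundle on a smooth projective variety $Y$, and let $f:Y\to\mathbb P^r$ be a morphism with $f^*\mathcal O(1)\simeq A^N$ for some $N\ge1$. Let $\Phi$ be either empty or a fibre of $f$ which is smooth for its reduced structure. Put $Y^\circ=Y\setminus\Phi$, and suppose that $\dim (Y^\circ\times_{\mathbb P^r}Y^\circ)\le d$. Then*
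$$H^{p,q}(Y,A)=0\quad\text{if } p+q>d\text{ and }p>\dim\Phi .$$

**Proof:** We use induction on $\dim Y$, starting from the empty variety. Let $H$ be the inverse image of a general hyperplane. It is a smooth divisor, possibly empty, and it is disjoint from $\Phi$. The induction hypothesis, with the same $d$, gives $H^{p,q}(H,A)=0$. In view of the exact sequence
$$0\to\Omega^p_Y(\log H)\otimes A^{1-N}\to\Omega^p_Y\otimes A\to\Omega^p_H\otimes A\to0,$$
it remains to show that the first sheaf has no $H^q$.

Let $\gamma:Y'\to Y$ be the cyclic cover of degree $N$ defined by $H\in|A^N|$, and let $H'=\gamma^{-1}(H)_{\rm red}$. Both $Y'$ and $H'$ are smooth, and by [EV2, §3]
$$\gamma_*\Omega^p_{Y'}(\log H')=\bigoplus_{j=0}^{N-1}\Omega^p_Y(\log H)\otimes A^{-j}.$$
Put $U=Y'\setminus H'$. By Deligne's theorem, it suffices to show that the $p$-th step of the Hodge filtration of $H^{p+q}(U,\mathbb C)$ is zero.

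The morphism $f\gamma$ induces a proper map $h:U\to\mathbb A^r$. Let $\Psi=\gamma^{-1}(\Phi)\subset U$, and let $\mathcal F$ be the constant sheaf $\mathbb C$ on $U\setminus\Psi$, extended by zero to $U$. Suppose that the constructible sheaf $R^bh_*\mathcal F$ has a nonzero stalk at $y$. By proper base change, $y\notin f(\Phi)$ and $2\dim f^{-1}(y)\ge b$. Thus the fibre of $Y^\circ\times_{\mathbb P^r}Y^\circ$ over $y$ has dimension at least $b$. It follows that the support of $R^bh_*\mathcal F$ has dimension at most $d-b$.

Artin vanishing and the Leray spectral sequence now give $H^j(U,\mathcal F)=0$ for $j>d$. Hence the restriction
$$H^{p+q}(U,\mathbb C)\to H^{p+q}(\Psi,\mathbb C)$$
is injective. The variety $\Psi$ is a finite étale cover of $\Phi$, so it is smooth and projective of dimension less than $p$. The $p$-th step of the Hodge filtration is therefore zero on the right, and so also on the left. $\bullet$

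## 2. Le Potier's isomorphism

The next lemma is the standard step in the proof of Le Potier's vanishing theorem for exterior powers (compare [Man, Lemma D]).

**Lemma 1.** *Let $V$ be a vector bundle on a smooth projective variety $G$ of dimension $g$, and let $i\ge1$. Then $H^q(G,\Lambda^iV)$ is dual to $H^{g+i-1,\,g-q}(\mathbb P(V),\mathcal O(i))$.*

**Proof:** Let $\tau:Y=\mathbb P(V)\to G$ be the projection. The bundle $\Omega_Y^{g+i-1}(i)$ is filtered with quotients
$$\tau^*\Omega_G^{g+i-1-j}\otimes\Omega^j_{Y/G}(i),\qquad j\ge i-1 .$$
By Bott's formula for projective space, $R\tau_*\Omega^j_{Y/G}(i)$ is zero for $j\ge i$, and is $\Lambda^iV^*$ in degree $0$ for $j=i-1$. Hence $R\tau_*\Omega_Y^{g+i-1}(i)=\omega_G\otimes\Lambda^iV^*$, and Serre duality on $G$ concludes the proof. $\bullet$

## 3. Vanishing theorem on a Grassmann bundle

**Theorem 1.** *Suppose that $S^2E^*$ is ample, and let $F$ be either $E$ or $E\oplus\mathcal O_X$. Write $\operatorname{rk}F=w+m$ with $w>m\ge0$, and assume $m\ge1$ in the second case. Let $G$ be the Grassmann bundle of $w$-planes in $F$, with tautological subbundle $W$. Then*
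$$H^q(G,\Lambda^iS^2W)=0\quad\text{if } i\ge1\text{ and } q-i<n-t(w-m).$$

**Proof:** Put $g=\dim G=n+mw$ and $\rho=n-t(w-m)$, and fix $i\ge1$. We apply Proposition 1 to $Y=\mathbb P(S^2W)$ and $A=\mathcal O(i)$. A point of $Y$ is a triple $(x,W,[\xi])$ with $W\subset F_x$ and $0\ne\xi\in S^2W$. Forgetting $W$ gives a morphism $Y\to\mathbb P(S^2F)$, under which $\mathcal O(1)$ pulls back to $\mathcal O(1)$.

*The morphism $f$.* Let $l$ be a large multiple of $i$. If $F=E$, then $\mathcal O(l)$ embeds $\mathbb P(S^2F)$ in a projective space $\mathbb P^r$. We let $f:Y\to\mathbb P^r$ be the composite and take $\Phi=\emptyset$.

If $F=E\oplus\mathcal O_Xu$, then $S^2F=V\oplus\mathcal O_Xu^2$ with $V\simeq S^2E\oplus E$. The Veronese embedding shows that $E^*$ is ample, so $V^*$ is ample. We may therefore assume that $\mathcal O(l)$ and $\mathcal O(l-1)$ are very ample on $\mathbb P(V)$. Write $\xi=v+zu^2$, and consider the following sections of $\mathcal O(l)$ on $\mathbb P(S^2F)$:
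$$\alpha(v),\quad z\beta(v),\quad z^l,\qquad\text{where }\alpha\in H^0(X,S^lV^*),\ \ \beta\in H^0(X,S^{l-1}V^*).$$
They define a morphism $\mathbb P(S^2F)\to\mathbb P^r$ having $\{v=0\}$ as a fibre. This morphism is injective elsewhere, because the $\alpha(v)$ determine $(x,[v])$ and, once $v$ is fixed, the $z\beta(v)$ determine $z$. Let $f:Y\to\mathbb P^r$ be the composite, and let $\Phi$ be its fibre $\{v=0\}$. Since $u^2\in S^2W$ if and only if $u\in W$, this fibre is the Grassmann bundle of $(w-1)$-planes in $E$. It is smooth of dimension $g-m$.

In both cases $\dim\Phi<g$, and two points of $Y^\circ=Y\setminus\Phi$ have the same image under $f$ exactly when they have the same $x$ and $[\xi]$.

*The dimension count.* A point of $Y^\circ\times_{\mathbb P^r}Y^\circ$ is thus a quadruple $(x,W,W',[\xi])$ with
$$\xi\in S^2W\cap S^2W'=S^2(W\cap W').$$
Consider the stratum on which $\dim (W\cap W')=w-j$. Choose successively $(x,W)$, the subspace $W\cap W'$ of $W$, the space $W'$, and $[\xi]$. This bounds the dimension of the stratum by
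$$g+j(w-j)+jm+t(w-j)-1=g+t(w)-1+\bigl(jm-t(j)\bigr).$$
Now $jm-t(j)=(m-1)+\dots+(m-j)\le t(m-1)$, and
$$t(w)+t(m-1)=mw+t(w-m)=g-\rho .$$
We may therefore take $d=2g-\rho-1$.

By Lemma 1, the group in the statement is dual to $H^{g+i-1,\,g-q}(Y,A)$. We have $g+i-1>\dim\Phi$, and the inequality $(g+i-1)+(g-q)>d$ says precisely that $q-i<\rho$. Proposition 1 gives the vanishing. $\bullet$

## 4. Topological results in arbitrary corank

From now on $S^2E^*\otimes L$ is ample, and $D=D_k(E)$.

### 4.1. Cohomology of the structure sheaf

I need two standard facts about rational singularities.

**(a)** *For $0\le b\le a$, the scheme of symmetric $a\times a$ matrices defined by the minors of order $b+1$ is integral of codimension $t(a-b)$. It has rational singularities, and in particular it is Cohen–Macaulay.*

Indeed, it is the quotient of $\operatorname{Hom}(\mathbb C^a,\mathbb C^b)$ by the orthogonal group $O(b)$ [GW, Theorems 5.2.2 and 12.2.14]. A quotient of a smooth affine variety by a reductive group has rational singularities [Bou].

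**(b)** *If a variety $C$ has rational singularities and $\varphi:Z\to C$ is proper and surjective, then $\mathcal O_C\to R\varphi_*\mathcal O_Z$ has a left inverse in the derived category* ([Kov], [Bha, §2]).

To recall the reason, take a resolution $\mu:\widehat C\to C$. Choose a smooth $Z'$ and a proper generically finite surjection $\psi:Z'\to\widehat C$ such that $\mu\psi$ factors through $Z$. The trace divided by $\deg\psi$ splits $\mathcal O_{\widehat C}\to R\psi_*\mathcal O_{Z'}$, and one applies $R\mu_*$.

**Theorem 2.** *If $\dim D\le\rho$, then $H^q(X,\mathcal O_X)\to H^q(D,\mathcal O_D)$ is bijective for $q<\rho$ and injective for $q=\rho$.*

**Proof:** We may assume that $X$ is connected. The conclusion is equivalent to $H^q(X,\mathcal I_D)=0$ for $q\le\rho$.

There is a finite flat surjection $\nu:X'\to X$, with $X'$ smooth and connected, such that $\nu^*L$ is the square of a line bundle $M$ (Bloch–Gieseker, [Laz, Theorem 4.1.10]). The hypotheses are preserved by $\nu$. The new degeneracy locus has ideal $\nu^*\mathcal I_D$, and the trace makes $\mathcal I_D$ a direct summand of $\nu_*\nu^*\mathcal I_D$. Replacing $X$ by $X'$ and $E$ by $\nu^*E\otimes M^{-1}$, we may thus assume that $L=\mathcal O_X$.

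Define a bundle with a quadratic form by
$$(F,\sigma)=\begin{cases}(E,\ s)&\text{if }k=2m,\\ (E\oplus\mathcal O_X,\ s\oplus1)&\text{if }k=2m-1.\end{cases}$$
In both cases the minors of order $2m+1$ of $\sigma$ generate $\mathcal I_D$. Put $w=\operatorname{rk}F-m$, so that $w-m=e-k$, and let $\pi:G\to X$ be the Grassmann bundle of Theorem 1. The section $\sigma|_W$ of $S^2W^*$ has a Koszul complex
$$K=[\ \cdots\to\Lambda^2S^2W\to S^2W\to\mathcal O_G\ ],$$
with $\mathcal O_G$ in degree $0$. We compare its hypercohomology first with $X$ and then with $D$.

**Lemma 2.** *Whatever the dimension of $D$, the map $H^q(X,\mathcal O_X)=H^q(G,\mathcal O_G)\to\mathbb H^q(G,K)$ is bijective for $q<\rho$ and injective for $q=\rho$.*

**Proof:** The quotient of $K$ by the subcomplex $\mathcal O_G$ has the term $\Lambda^iS^2W$ in degree $-i$, for $i\ge1$. If $q<\rho$, Theorem 1 gives $H^{q+i}(G,\Lambda^iS^2W)=0$ for all these $i$. Hence $\mathbb H^q(G,K/\mathcal O_G)=0$ for $q<\rho$. $\bullet$

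**Lemma 3.** *If $\dim D\le\rho$, the natural map $\mathcal O_X\to R\pi_*K$ factors as the restriction $\mathcal O_X\to\mathcal O_D$ followed by a map $\mathcal O_D\to R\pi_*K$ which has a left inverse.*

**Proof:** We first treat the universal form. Let $T$ be the total space of $S^2F^*$, and let $C\subset T$ be the scheme of forms of rank at most $2m$. By (a), $C$ is integral and Cohen–Macaulay with rational singularities. Its dimension is $c+\rho$, where $c=\operatorname{rk}S^2F^*$.

Let $\varphi:G\times_XT\to T$ be the projection. Let $Z\subset G\times_XT$ be the variety of pairs consisting of a $w$-plane and a form vanishing on it. This is the kernel of the surjection of vector bundles $\pi^*S^2F^*\to S^2W^*$. The Koszul complex $\mathcal K$ of the tautological section of $S^2W^*$ on $G\times_XT$ is therefore a resolution of $\mathcal O_Z$.

The maximal isotropic subspaces of a form of rank $b$ have codimension $\lceil b/2\rceil$. A form thus vanishes on some $w$-plane if and only if its rank is at most $2m$, that is, $\varphi(Z)=C$. By (b), the second arrow in
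$$\mathcal O_T\to\mathcal O_C\to R\varphi_*\mathcal O_Z\simeq R\varphi_*\mathcal K\tag{1}$$
has a left inverse.

Now view $\sigma$ as a section $X\to T$ and apply $L\sigma^*$ to (1). Since $\varphi$ is flat and proper, base change gives $L\sigma^*R\varphi_*\mathcal K=R\pi_*K$, compatibly with the maps from $\mathcal O_X$. The subvariety $\sigma(X)\subset T$ is locally defined by $c$ equations. On $C$ they cut out a copy of $D$, which has dimension at most $\dim C-c$. As $C$ is Cohen–Macaulay, they form a regular sequence on $C$ at each point of this intersection. Hence $L\sigma^*\mathcal O_C=\mathcal O_D$, and (1) becomes the required factorization. $\bullet$

Lemma 3 gives maps
$$H^q(X,\mathcal O_X)\to H^q(D,\mathcal O_D)\hookrightarrow\mathbb H^q(G,K),$$
the second of which is injective. By Lemma 2 the composite is bijective for $q<\rho$ and injective for $q=\rho$. The same then holds for the first map, and Theorem 2 is proved. $\bullet$

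**Remark:** The range cannot be enlarged. A smooth plane cubic is a locus with $e=1$, $k=0$ and $\rho=1$, and the restriction is not surjective on $H^1$.

### 4.2. Connectedness

**Corollary 1.** *If $X$ is connected and $\rho\ge1$, then $D$ is nonempty and connected, whatever its dimension.*

**Proof:** It suffices to prove this on the cover $X'$, so we keep the notation above. Lemma 2 gives $\mathbb H^0(G,K)=\mathbb C$. Let $S\subset G$ be the zero scheme of $\sigma|_W$, so that $\pi(S)=D$ as sets. The complex $K$ is exact off $S$, hence $S$ is nonempty.

Suppose that $S=S_1\sqcup S_2$ with both parts closed and nonempty. The Mayer–Vietoris sequence gives
$$\mathbb H^0(G,K)=\mathbb H^0(G\setminus S_1,K)\oplus\mathbb H^0(G\setminus S_2,K).$$
In each summand the class of $1$ is nonzero, because the augmentation $K\to\mathcal O_S$ sends it to $1$. This contradicts $\mathbb H^0(G,K)=\mathbb C$. Thus $S$ is connected, and so is $D$. $\bullet$
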